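\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,titlesec}
\usepackage[all]{xy}
\usepackage{hyperref}

\titleformat{\section}[block]{\scshape\filcenter\LARGE}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\newtheoremstyle{nth}{\topsep}{\topsep}{\itshape}{0pt}{\bfseries}{.}{.5em}{\thmnumber{#2.\hspace{.5em}}\thmname{#1}}
\theoremstyle{nth}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ER}{{}_{E}R}
\newcommand{\ERE}{{}_{E}R_{E}}
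\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\BAR}{\mathrm{Bar}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\huge\scshape Coherence modulo without termination\\[6pt] and polygraphic resolutions modulo}

\bigskip\hrule height 1.5pt\bigskip

\begin{minipage}{14cm}\small
\noindent\textbf{Abstract --}
Dupont and Malbos proved a Squier theorem for polygraphs modulo, assuming that the rules terminate, that the axioms are convergent, and that the two normalizations are compatible. We remove these three hypotheses. If any three congruent cells rewrite to equivalent cells, we give a necessary and sufficient condition for a square extension to be coherent, and we show that three cannot be replaced by two. This yields a coherence theorem for quasi-terminating polygraphs modulo. For presentations of monoids and categories we extend the theorem to all dimensions: a convergent system modulo, together with any polygraphic resolution of its axioms, generates a polygraphic resolution on explicit chains of overlaps. This resolution is of finite type when the data are.

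\smallskip\noindent\textbf{M.S.C. 2020 --} 68Q42, 18N30, 18N10, 20M50.
\end{minipage}
\end{center}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The relations of an algebraic structure often split into axioms, which one does not want to orient, and rules, which are applied modulo the axioms. This article computes the syzygies of such a presentation. The axioms are arbitrary, and only their own syzygies are assumed to be known.

\subsection*{Coherence by rewriting modulo}

Squier showed that the confluence diagrams of the critical branchings of a convergent presentation of a monoid generate all its relations among relations \cite{SOK}. Guiraud and Malbos extended this result to $n$-polygraphs \cite{GM09} and, for presentations of categories, to syzygies of every dimension \cite{GM12}.

Building on the work of Huet \cite{Huet} and Jouannaud--Kirchner \cite{JK}, Dupont and Malbos \cite{DM} consider \emph{polygraphs modulo} $\PP=(R,E,S)$. Here $E$ is the set of axioms, $R$ is the set of rules, and $S$ specifies how the rules are applied modulo $E$. Syzygies are squares in a double groupoid, and a set of squares is \emph{coherent} if it generates all squares. Their main theorem \cite[Thm.~6.2.2]{DM} concerns a set $\Gamma$ such that $\PP$ is $\Gamma$-confluent. It states that a certain enlargement of $\Gamma$ is coherent provided that
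\begin{enumerate}[\bf i)]
\item $\PP$ is terminating,
\item $E$ is convergent,
\item $\PP$ is \emph{$E$-normalizing}: every $E$-irreducible cell has an $E$-irreducible $S$-normal form.
\end{enumerate}
They leave open the quasi-terminating case \cite[\S7.3]{DM}, and they present their construction as a first step towards polygraphic resolutions.

Without axioms, termination has been weakened by means of decreasing diagrams by Yudin \cite{Yu} and by Alleaume and Malbos \cite{AM}. Mimram studies coherence relative to a rigid subgroupoid \cite{Mi}, Schelstraete develops linear rewriting modulo \cite{Sch}, and Malbos, Massacrier and Struth construct cubical resolutions of convergent abstract rewriting systems \cite{MMS}.

\subsection*{Coherence without termination}

We call $\PP$ \emph{$k$-Church--Rosser} if any $k$ congruent cells rewrite to $E$-equivalent cells. For a confluent $\PP$ this holds for all $k$ if normal forms exist. It also holds, with no termination assumption, for the usual choices $S=\ER$ and $S=\ERE$. A set of cells is \emph{absorbing} if it is closed under rewriting and every cell rewrites into it. A square is \emph{positive} if its horizontal sides are rewriting paths.

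\begin{quote}
{\bf Theorem \ref{T:main}.} \emph{Let $\PP$ be a $3$-Church--Rosser $n$-polygraph modulo, and $Z$ an absorbing set. A square extension $\Delta$ is coherent if, and only if, $\PP$ is $\Delta$-confluent and $\Delta$ fills the positive squares with corners in $Z$.}
\end{quote}

Taking for $Z$ the irreducible cells gives the theorem of Dupont and Malbos without {\bf ii)} and {\bf iii)}, and with {\bf i)} weakened to the existence of normal forms. Theorem~\ref{T:critical} reduces the criterion to critical branchings for quasi-terminating polygraphs modulo. Both results fail for $2$-Church--Rosser polygraphs modulo, even finite ones with $E$ convergent \eqref{X:hexagon}.

\subsection*{Polygraphic resolutions modulo}

For $n=2$ we compute the syzygies of every dimension. We take the generating cells of a resolution of the axioms, in all dimensions, as the letters of an alphabet. We then form Anick's chains \cite{An} for the reducible words on this alphabet.

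\begin{quote}
{\bf Theorem \ref{T:resolution}.} \emph{Let $\PP=(R,E,S)$ be a convergent $2$-polygraph modulo, and $Q$ a polygraphic resolution extending $E$. The category presented by $\PP$ has a polygraphic resolution whose generating $k$-cells are the chains of dimension $k$.}
\end{quote}

For empty $E$ this is the known resolution of a convergent presentation \cite{GM12}, \cite[Thm.~23.2.3]{Book}. If $S$ is finite and $Q$ is of finite type, the resolution is of finite type (Corollary~\ref{C:finite}); finiteness of $R$ is not enough \eqref{X:infinite}. The proof uses Brown's collapsing scheme \cite{Br,Sk}, and the deformation of a monomial resolution as in \cite{An,DK}. As in \cite{GM12}, the resolution is constructed only for $n=2$ and under termination. For other $n$ our results concern relations among relations only.

\subsection*{Organization of the article}

Section~\ref{S:prelim} fixes the notation, and Section~\ref{S:coherence} proves the coherence criteria. Section~\ref{S:linear} compares polygraphic resolutions with their linearizations. Section~\ref{S:resolution} constructs the resolution modulo. Section~\ref{S:examples} contains examples and counterexamples.

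\section{Preliminaries}\label{S:prelim}

We refer to \cite{GM09,Book} for polygraphs, and write $s$, $t$ for source and target. In Sections~\ref{S:prelim} and~\ref{S:coherence}, \emph{cell} alone means $(n-1)$-cell, and juxtaposition denotes $\star_{n-1}$.

\subsection{Polygraphs modulo}

\subsubsection{Rewriting modulo}
An \emph{$n$-polygraph modulo} $\PP=(R,E,S)$ consists of an $n$-polygraph $R$ and two cellular extensions $E$, $S$ of $R_{n-1}^*$ with $R_n\subseteq S\subseteq\ERE$. Here $\ERE$ is the set of composable triples $(e,r,e')$, where $r$ is an $R$-rewriting step and $e,e'$ lie in the free $(n,n-1)$-category $E^\top$. The subset $\ER$ consists of the triples in which $e'$ is an identity.

\emph{Steps}, \emph{paths} and \emph{irreducible} cells are those of $S$, unless stated otherwise. A \emph{zigzag} is a composite of steps and inverse steps in $S^\top$. An \emph{$E$-step} is a whiskered element of $E$ or its inverse. Two cells are \emph{equivalent}, written $u\sim v$, if they are joined in $E^\top$. They are \emph{congruent} if they are joined in $(E\sqcup R_n)^\top$.

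A \emph{branching} $(f,e,g)$ consists of two paths $f,g$ and of $e:s(f)\to s(g)$ in $E^\top$. It is \emph{confluent} if there are paths $f',g'$ with $t(ff')\sim t(gg')$. We call $\PP$ \emph{confluent} if all its branchings are, and \emph{normalizing} if every cell rewrites to an irreducible one. It is \emph{terminating} if $\ERE$ terminates, and \emph{convergent} if it is terminating and confluent. It is \emph{$k$-Church--Rosser} if any $k$ congruent cells are the sources of paths with pairwise equivalent targets.

\begin{lemma}\label{L:CR}
Let $\PP$ be confluent. If $\PP$ is normalizing, or if $\ER\subseteq S$, then $\PP$ is $k$-Church--Rosser for every $k$. If $\PP$ is terminating, a cell is irreducible if, and only if, no equivalent cell is $R$-reducible.
\end{lemma}
\begin{proof}
Suppose that $\PP$ is normalizing. By confluence, the normal forms of equivalent cells are equivalent. Their equivalence class is thus unchanged by steps and $E$-steps, so it depends only on the congruence class.

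Suppose that $\ER\subseteq S$. For a step $u\to v$ and $u'\sim u$, there is a step $u'\to v'$ with $v'\sim v$. Hence a rewriting sequence of equivalence classes lifts to a path from any representative of its source. Rewriting of classes is therefore confluent. Finitely many congruent classes then have a common reduct, and we lift the corresponding sequences.

Finally, let $u$ be irreducible, $v\sim u$, and $v\to w$ a step. Confluence gives a path from $w$ to a cell equivalent to $v$, which contradicts termination. Conversely, a step from $u$ contains an $R$-step from a cell equivalent to $u$.
\end{proof}

\subsection{Square extensions}

\subsubsection{Fillable squares}
A \emph{square} $(f,g,e,e')$ is a diagram
\[
\xymatrix@=2em{u\ar[r]^f\ar[d]_e & v\ar[d]^{e'}\\ u'\ar[r]_g & v'}
\]
with $f,g$ in $S^\top$ and $e,e'$ in $E^\top$. It is \emph{positive} if $f$ and $g$ are paths. A \emph{square extension} is a set $\Delta$ of squares.

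The \emph{$\Delta$-fillable} squares form the smallest class that contains $\Delta$, the identity squares $(f,f,1,1)$ and $(1,1,e,e)$, and the Peiffer squares (in which $f$ and $e$ act on separate factors of a composite), and that is closed under whiskers and under pasting and inversion in both directions. They are the boundaries of the square cells of the free $(n-1)$-category enriched in double groupoids of \cite[\S3.2]{DM}. There are no connections, so a horizontal side cannot be turned into a vertical one. We call $\Delta$ \emph{coherent} if every square is fillable.

A branching $(f,e,g)$ is \emph{$\Delta$-confluent} if some square $(ff',gg',e,e')$, with $f',g'$ paths, is fillable. We call $\PP$ \emph{$\Delta$-confluent} if all its branchings are. If $\PP$ is $\Gamma$-confluent in the sense of \cite{DM}, it is $\Delta$-confluent for any Squier extension $\Delta$ of $\Gamma$.

\subsubsection{Squares and spheres}\label{SS:spheres}
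We denote by $\Delta^\flat$ the set of spheres $(fe',eg)$ of $(E\sqcup S)^\top$, for $(f,g,e,e')$ in $\Delta$. Every fillable square commutes modulo $\Delta^\flat$.

For a set $\Theta$ of spheres $(e,e')$ of $E^\top$, we denote by $\Theta^v$ the set of squares $(1,1,e,e')$. Fillability of $(1,1,e,e')$ is a congruence on $E^\top$. Hence this square is $\Theta^v$-fillable whenever $e$ and $e'$ are equal modulo $\Theta$.

\section{Coherence without termination}\label{S:coherence}

\subsection{The coherence criterion}

The following lemma is stated for a subset $U$ of cells so that it can be used in inductions.

\begin{lemma}\label{L:key}
Let $\PP$ be $3$-Church--Rosser, $Z$ an absorbing set, and $U$ a set of cells closed under rewriting and equivalence. Suppose that every branching with source in $U$ is $\Delta$-confluent, and that every positive square with corners in $Z$ is fillable. Then every square whose horizontal sides are zigzags through cells of $U$ is fillable.
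\end{lemma}
\begin{proof}
All the cells and zigzags below lie in $U$. By first extending its two paths into $Z$, we see that every branching has a $\Delta$-confluence ending in $Z$.

\smallskip\noindent\emph{Step 1: vertical sides do not matter.}
Let $e:u\to u$ be in $E^\top$, and let $a$ be a path from $u$ into $Z$. The branching $(a,e,a)$ gives a fillable square $(ap,aq,e,e')$. The positive square $(p,q,1,e')$ has its corners in $Z$. Pasting its horizontal inverse on the right, and then the identity square of $a^-$, we fill $(1,1,e,1)$. By vertical pasting with identity squares, $(1,1,e,e')$ is fillable for all parallel $e,e'$. So the fillability of a square $(f,g,e,e')$ depends only on $f$ and $g$, and we write it $f\approx g$.

The relation $\approx$ is an equivalence relation. It is compatible with inverses, and with composites when both are defined. Call $k$ \emph{neutral} if $k\approx1_x$ for some $x$; then $k\approx 1_y$ for every $y\sim x$. Composites of neutral zigzags are neutral. If $p\approx q$ and $k:s(p)\to s(q)$ is neutral, then $p^-kq\approx q^-q$ is neutral.

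\smallskip\noindent\emph{Step 2: every zigzag is of the form $akb^-$, with $k$ neutral and $a,b$ paths ending in $Z$.}
This holds for identities, and it is preserved by appending an inverse step. Let $k:x\to y$, and append a step $c$ to $akb^-$. Choose paths with $bb'\approx cc'$, ending at cells $y',w'$ of $Z$. Choose paths $p,q,r$ from $x,y',w'$ with equivalent targets. The hypothesis on $Z$ gives $p\approx b'q$ and $q\approx r$, whence $bb'q\approx cc'r$. Therefore
\[
akb^-c=(ap)\,\big(p^-kb'q\big)\,\big((bb'q)^-cc'r\big)\,(c'r)^-,
\]
and the two middle factors are neutral.

It follows that a zigzag $h$ between equivalent cells of $Z$ is neutral. Indeed, if $h=akb^-$, then $a\approx b$ by the hypothesis on $Z$, so $h\approx bb^-$.

\smallskip\noindent\emph{Step 3: squares with corners in $Z$.}
Let $h:u\to v$ and $h':u'\to v'$ be zigzags with $u\sim u'$ and $v\sim v'$, all four in $Z$. Choose paths
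\[
p:u\to x,\qquad p':u'\to x',\qquad q:v\to y
\]
with $x\sim x'\sim y$. Then choose paths $r,r',q'$ from $y,x',v'$ with equivalent targets. By Step~2, $k=p^-hq$ and $k'=(p'r')^-h'q'$ are neutral. We have
\[
h=p\cdot k\cdot r\cdot 1\cdot(qr)^-,\qquad h'=p'\cdot1\cdot r'\cdot k'\cdot q'^{\,-}.
\]
The hypothesis on $Z$ gives $p\approx p'$, $r\approx r'$ and $qr\approx q'$. Comparing the five factors, we get $h\approx h'$.

\smallskip\noindent\emph{Step 4: arbitrary squares.}
Let $h,h'$ be as in Step~3, with arbitrary endpoints. By $\Delta$-confluence there are paths $a\approx a'$ from $u,u'$ into $Z$, and $b\approx b'$ from $v,v'$ into $Z$. Step~3 gives $a^-hb\approx a'^{\,-}h'b'$, so $h\approx h'$.
\end{proof}

\begin{theorem}\label{T:main}
Let $\PP$ be a $3$-Church--Rosser $n$-polygraph modulo, and $Z$ an absorbing set. A square extension $\Delta$ is coherent if, and only if,
\begin{enumerate}[\bf a)]
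\item $\PP$ is $\Delta$-confluent,
\item every positive square with corners in $Z$ is $\Delta$-fillable.
\end{enumerate}
In that case $\Delta^\flat$ is a homotopy basis of $(E\sqcup S)^\top$. Its images are homotopy bases of $(E\sqcup R_n)^\top$ and of the free $(n,n-1)$-category on $R_n$ over the quotient $R_{n-1}^*/E$.
\end{theorem}
\begin{proof}
The conditions are necessary because $\PP$ is confluent. They are sufficient by Lemma~\ref{L:key}, with $U$ the set of all cells.

Suppose that $\Delta$ is coherent, and compute modulo $\Delta^\flat$, so that every square commutes. We show that every $n$-cell has the form $aeb^-$, with $a,b$ paths and $e$ in $E^\top$. This form is preserved by appending an inverse step. Let $c$ be a step or an $E$-step composable with $aeb^-$. Choose paths $p,q,r$ from $s(e),t(e),t(c)$ with equivalent targets, and join these targets by $e_1:t(p)\to t(q)$ and $e_2:t(q)\to t(r)$ in $E^\top$. Commutation of squares gives $eq=pe_1$ and $bqe_2=cr$. Hence $aeb^-c=(ap)(e_1e_2)r^-$. Finally, a loop $aeb^-$ is trivial because the square $(a,b,1,e)$ commutes.

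Sending $(e,r,e')$ to $ere'$ defines a retraction onto $(E\sqcup R_n)^\top$, which gives the second homotopy basis. For the third, the quotient functor is full on $n$-cells: lift each whiskered generator and fill the gaps with cells of $E^\top$. So every sphere of the quotient lifts to a sphere.
\end{proof}

\begin{corollary}\label{C:normalizing}
Let $\PP$ be normalizing and $\Delta$-confluent. Then $\Delta$ is coherent if, and only if, $(1,1,e,e')$ is fillable for all parallel $e,e'$ in $E^\top$ between irreducible cells.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{L:CR} and Theorem~\ref{T:main}, with $Z$ the set of irreducible cells.
\end{proof}

By \eqref{SS:spheres}, the condition holds if $\Delta$ contains $\Theta^v$ for some homotopy basis $\Theta$ of $E^\top$. This is the case for a Squier extension when $E$ is convergent. Thus \cite[Thm.~6.2.2]{DM} holds without $E$-normalization, and \cite[Thm.~6.3.3]{DM} holds without the commuting strategies and the squares attached to them.

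\subsection{Coherence from critical branchings}

\subsubsection{Exits}
Let $\succcurlyeq$ be the preorder on cells generated by steps and equivalence, and let $\succ$ be its strict part. We call $\PP$ \emph{quasi-terminating} if there is no infinite $\succ$-descending sequence. This holds if every infinite $\ERE$-rewriting sequence visits some cell infinitely often. The minimal cells are called \emph{quasi-irreducible}. They form a set closed under rewriting and equivalence. If $\PP$ is quasi-terminating and $2$-Church--Rosser, this set is absorbing, since every cell is joinable with a minimal one.

An \emph{exit} is a nonempty sequence of steps in which the last step, and no other, has its target strictly below its source. A branching is \emph{local} if it has one of the forms
\[
(f,1,r),\qquad (f,e,1),
\]
where $f$ is an exit, $r$ is an $R$-step that is an exit, and $e$ is an $E$-step. A local branching is \emph{critical} if it is not aspherical ($f=r$), not Peiffer ($f$ is a single step, acting on a factor separate from that of $r$ or $e$), and not obtained from another local branching by a nontrivial whisker. If $\PP$ terminates, the exits are the steps, and these are the critical branchings of \cite[\S6.1]{DM}.

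\begin{theorem}\label{T:critical}
Let $\PP$ be quasi-terminating and $3$-Church--Rosser. A square extension $\Delta$ is coherent if, and only if, every critical branching is $\Delta$-confluent and every positive square with quasi-irreducible corners is $\Delta$-fillable.
\end{theorem}
\begin{proof}
Necessity is clear. For the converse we adapt the induction of \cite{JK}.

Removing a nontrivial whisker lexicographically decreases the list of sizes of a cell and of its iterated sources. So every local branching is a whiskering of a critical, aspherical or Peiffer one, and is therefore $\Delta$-confluent.

Let $Z$ be the set of quasi-irreducible cells. By Theorem~\ref{T:main}, it suffices to prove by Noetherian induction on $u$ that every branching with source $u$ is $\Delta$-confluent. For $u$ in $Z$ this follows from confluence and the hypothesis on $Z$. Otherwise, set
\[
U=\{v\mid u\succ v\},\qquad V=\{v\mid u\succcurlyeq v\succcurlyeq u\}.
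\]
By induction, Lemma~\ref{L:key} applies to $U$. For exits $f,g$ with sources in $V$, write $f\bowtie_eg$ if $(f,e,g)$ is $\Delta$-confluent. By vertical inversion, $f\bowtie_eg$ implies $g\bowtie_{e^-}f$.

Suppose that $f\bowtie_eg$, with fillable square $(ff',gg',e,e_1)$. Then \emph{every} positive square $(fp,gq,e,e_2)$ is fillable: paste $(f'^{\,-}p,g'^{\,-}q,e_1,e_2)$, which lies in $U$. This has two consequences. First, $f\bowtie_eg$ and $g\bowtie_{e'}h$ imply $f\bowtie_{ee'}h$, as we see by extending $f,g,h$ to equivalent targets and pasting vertically. Second, any branching $(fp,e,gq)$ is $\Delta$-confluent. Every path from $V$ extends to a path ending in $Z$, and such a path begins with an exit. So it remains to prove $f\bowtie_eg$ for all $f,e,g$.

For every $f$ and every $e$ with source $s(f)$, there is an exit $f^e$ with $f\bowtie_ef^e$. Indeed, if $e$ is an $E$-step, the lower path of a $\Delta$-confluence of $(f,e,1)$ ends in $U$, so it begins with an exit $f^e$. The general case follows by transitivity.

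Call $v\in V$ \emph{linked} if $f\bowtie_1g$ for all exits $f,g$ from $v$. The last step of an exit from $u$ contains an $R$-step $r$ from some $v_0\in V$ into $U$. Every exit $f$ from $v_0$ satisfies $f\bowtie_1r$, so $v_0$ is linked. Now let $v$ be linked, and let $f,g$ be exits from $v'\in V$.
\begin{enumerate}[--]
\item If there is $e:v'\to v$ in $E^\top$, then $f\bowtie_ef^e\bowtie_1g^e\bowtie_{e^-}g$.
\item If there is a step $c:v\to v'$, then $cf\bowtie_1cg$, and we paste the identity square of $c^-$ on the left.
\end{enumerate}
In both cases $v'$ is linked. Every cell of $V$ is reached from $v_0$ by such moves, so all are linked. Finally, $f\bowtie_ef^e\bowtie_1g$ for all $f,e,g$.
\end{proof}

\subsubsection{Sliding squares and loop squares}
Let $S$ be $\ER$ or $\ERE$. A step $f:u\to v$ and a cell $e:u\to u'$ of $E^\top$ determine a step $e^-\!\cdot f:u'\to v$, and a \emph{sliding square} $(f,e^-\!\cdot f,e,1)$. A \emph{loop square} is a square $(f,1_u,1_u,e)$, where $u$ is quasi-irreducible, $f:u\to v$ is a possibly empty path, and $e:v\to u$ is in $E^\top$. For empty $E$, loops already appear in \cite{AM}.

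\begin{corollary}\label{C:critical}
Let $\PP$ be confluent, and let $\Gamma$ contain one arbitrarily chosen confluence square for each critical branching.
\begin{enumerate}[\bf i)]
\item If $\PP$ is terminating, and $\Theta$ is a set of spheres of $E^\top$ that identifies all parallel $n$-cells between irreducible cells, then $\Gamma\cup\Theta^v$ is coherent.
\item If $\PP$ is quasi-terminating and $S$ is $\ER$ or $\ERE$, then $\Gamma$, the sliding squares and the loop squares together form a coherent extension.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{L:CR} and Theorem~\ref{T:critical}, it suffices to fill the positive squares with quasi-irreducible corners. In case {\bf i)} this is \eqref{SS:spheres}.

In case {\bf ii)}, the loop squares with $f$ empty show that the vertical sides of these squares do not matter, so we may use the notation $\approx$. Every path between equivalent quasi-irreducible cells is neutral. Let $f:u\to v$ and $g:u'\to v'$ be the horizontal sides of our square. If $u\sim v$, both are neutral. Otherwise, since $v\succcurlyeq u$ and $\ER\subseteq S$, there is a nonempty path $h$ from $v$ to a cell equivalent to $u$. Sliding its first step gives a path $h'\approx h$ from $v'$. Both $fh$ and $gh'$ are neutral, so $fh\approx gh'$, and hence $f\approx g$.
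\end{proof}

In contrast with \cite[Cor.~6.2.4]{DM}, case {\bf i)} does not use the squares obtained by letting $E^\top$ act on $\Gamma$.

\section{Linearization of polygraphs}\label{S:linear}

From now on, juxtaposition denotes $\star_0$. The two lemmas of this section allow us to pass from polygraphs to chain complexes and back.

\subsection{Differential graded models}

\subsubsection{The Reidemeister--Fox--Squier complex}\label{SS:RFS}
An $(m,1)$-polygraph $Q$ is \emph{acyclic} if $Q_{k+1}$ is a homotopy basis of $Q_k^\top$ for $2\le k<m$. For $m=\infty$, it is then a \emph{polygraphic resolution} of the category $\C$ that it presents. The \emph{class} $\bar f$ of a cell of positive dimension is the image in $\C$ of its $1$-source.

Let $\Lambda=\Z\C$. Tensor products are taken over the objects, and all modules are graded by the morphisms of $\C$. Let $L_k(Q)=\Lambda\otimes\Z Q_k\otimes\Lambda$, with basis the elements $a\br{v}b$; for $k=0$ we write $a\br{}b$. The bracket extends to $1$-cells by $\br{uv}=\br u\bar v+\bar u\br v$. For $k\ge2$ it extends to $k$-cells, additively for $\star_1,\dots,\star_{k-1}$ and with $\br{ufv}=\bar u\br f\bar v$. The differential of $L(Q)$ satisfies
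\[
\delta\br x=\bar x\br{}-\br{}\bar x\quad(x\in Q_1),\qquad \delta\br f=\br{s(f)}-\br{t(f)}\quad(\dim f\ge2).
\]
We use two theorems of Guiraud and Malbos.
\begin{enumerate}[\bf i)]
\item If $Q$ is a polygraphic resolution, then $L(Q)$ is exact in positive degrees \cite[Thm.~5.4.3]{GM12}.
\item An acyclic $(m,1)$-polygraph has a normalization strategy \cite[\S3]{GM12}. For $m\ge3$, this provides $2$-cells $\sigma_u:u\Rightarrow\hat u$, with $\hat u$ depending only on $\bar u$, and for each $2$-cell $f:u\Rightarrow v$ a $3$-cell $\sigma_f:f\Rrightarrow\sigma_u\star_1\sigma_v^-$, such that $\sigma_{f\star_1g}=\sigma_f\star_1\sigma_g$.
\end{enumerate}

\subsubsection{Models}\label{SS:models}
Let $A=\bigsqcup_{k\ge1}Q_k$. Its elements are called \emph{letters}, and a letter of dimension $k$ has \emph{degree} $k-1$. A \emph{word} is a $0$-composable sequence of letters. Its degree is the sum of their degrees, and its class is the product of their classes.

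Let $F=\Z A^*$ be the graded linear category with basis the words. Let $\pi:F\to\Lambda$ send a word of degree $0$ to its class, and the other words to $0$. Set
\[
\br{v_1\cdots v_l}=\sum_i\pi(v_1\cdots v_{i-1})\br{v_i}\pi(v_{i+1}\cdots v_l).
\]
A \emph{model} of $Q$ is a class-preserving derivation $d$ of $F$, of degree $-1$ and with $d^2=0$, such that $d\varepsilon=t(\varepsilon)-s(\varepsilon)$ for $\varepsilon\in Q_2$ and $\br{dv}=-\delta\br v$ for all letters of dimension at least $2$. Then $H_0(F)=\Lambda$. A $(2,1)$-polygraph has exactly one model.

The next lemma is a standard change-of-rings argument. For $i=1$, compare \cite{KO} and \cite[\S5]{GM12}.

\begin{lemma}\label{L:model}
\begin{enumerate}[\bf i)]
\item Let $d$ be a model of $Q$, and $i\ge1$. If $H_q(F)=0$ for $0<q<i$, the bracket induces an isomorphism $H_i(F)\simeq H_{i+1}(L(Q))$.
\item A polygraphic resolution has a model for which $\pi$ is a quasi-isomorphism.
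\end{enumerate}
\end{lemma}
\begin{proof}
{\bf i)} Since $F$ is free, there is an exact sequence of differential graded bimodules
\[
0\to F\otimes\Z A\otimes F\to F\otimes F\to F\to0,
\]
whose first map sends $v$ to $v\otimes1-1\otimes v$. It splits as a sequence of graded right modules. Apply $-\otimes_F\Lambda$, and let $W$ be the cone of the first map. Then $W$ is quasi-isomorphic to $\Lambda$, it is free as a graded left $F$-module, and $\Lambda\otimes_FW=L(Q)$.

With $J=\ker\pi$, the exact sequence $0\to J\otimes_FW\to W\to L(Q)\to0$ gives $H_{i+1}(L(Q))\simeq H_i(J\otimes_FW)$. Filter $W$ by the dimension $j$ of its generators. The spectral sequence of $J\otimes_FW$ has $E^1_{j,q}=H_q(J)\otimes\Z Q_j\otimes\Lambda$, which vanishes for $q<i$. Therefore
\[
H_i(J\otimes_FW)=E^2_{0,i}=H_i(J)\otimes_\Lambda\Lambda=H_i(F).
\]
For a cycle $z$ of degree $i$, the connecting map sends $\br z$ to $z\otimes1-1\otimes\pi(z)=z\otimes1$. So the inverse isomorphism is the bracket.

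{\bf ii)} Let $k\ge2$, and suppose that $Q_{\le k}$ has a model with $H_q=0$ for $0<q<k-1$. By {\bf i)}, its homology in degree $k-1$ is $\ker\delta_k$. For each $v\in Q_{k+1}$ we can thus choose a cycle $dv$ of class $\bar v$ with $\br{dv}=-\delta\br v$. This defines a model of $Q_{\le k+1}$ with the same homology in degrees below $k-1$. Its homology in degree $k-1$ is $H_k(L(Q))$ by {\bf i)}, and this vanishes by \eqref{SS:RFS}.
\end{proof}

\subsection{Spheres and cycles}

\begin{lemma}\label{L:hurewicz}
Let $T$ be an acyclic $(m,1)$-polygraph, with $3\le m<\infty$. For a $1$-cell $w$, let $\Omega(w)$ be the group of $m$-cells whose source and target are the identity $(m-1)$-cell on $w$.
\begin{enumerate}[\bf i)]
\item The bracket is an isomorphism from $\Omega(w)$ onto the component of class $\bar w$ of $\ker\delta_m$.
\item A family of spheres $(g_j,1_{w_j})$, with $g_j\in\Omega(w_j)$, is a homotopy basis of $T^\top$ if the $\br{g_j}$ generate the bimodule $\ker\delta_m$.
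\end{enumerate}
\end{lemma}
\begin{proof}
{\bf i)} The cells of class $\bar w$ form a connected strict $(m-1)$-groupoid whose objects are $1$-cells. We use the equivalence between strict $\infty$-groupoids and crossed complexes \cite{BH}. At $w$, the associated crossed complex is $\Pi_m\to\dots\to\Pi_3\to\Pi_2$. Here $\Pi_k$ is the group of $k$-cells with target the identity $(k-1)$-cell on $w$, and the boundary is the source map. The map $\Pi_3\to\Pi_2$ is a crossed module. For $k\ge4$, the group $\Pi_k$ is abelian and the image of $\Pi_3$ acts trivially on it.

\emph{For $k\ge3$, the bracket is an isomorphism $\Pi_k^{\ab}\simeq L_k(T)_{\bar w}$.} By acyclicity $\Pi_3\to\Pi_2$ is onto, so $\Pi_2$ acts trivially on $\Pi_k^{\ab}$. Apply the equivalence to morphisms from the $k$-cells and their boundaries to an abelian group placed in the top dimension. It shows that $\Pi_k^{\ab}$ is the abelian group generated by all $k$-cells of class $\bar w$, with $\star_1,\dots,\star_{k-1}$ identified with addition. Identities vanish in this group, so it is generated by the cells $u\varphi v$ with $\varphi\in T_k$. For a $2$-cell $g:u\Rightarrow u'$ we have the exchange relation
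\[
(g\,s_1(\varphi))\star_1(u'\varphi)=(u\varphi)\star_1(g\,t_1(\varphi)),
\]
where the factors containing $g$ are identity $k$-cells. With the symmetric relation, it shows that the image of $u\varphi v$ depends only on $\bar u$, $\varphi$ and $\bar v$. This defines an inverse of the bracket.

\emph{The bracket is injective on $\Pi_2^{\ab}$.} Let $F$ be the model of $T_{\le2}$. Its cycles of degree $1$ and class $\bar w$ are the $1$-cycles of the graph of rewriting steps in that class. Its boundaries are generated by exchange squares, which commute in $T_2^\top$. So there is a surjection $H_1(F)_{\bar w}\to\Pi_2^{\ab}$ compatible with brackets. By Lemma~\ref{L:model}, the bracket is injective on $H_1(F)$, hence on $\Pi_2^{\ab}$.

Now let $Y$ be the kernel of $\Pi_3\to\Pi_2$, which is central. By \eqref{SS:RFS}, the map $f\mapsto\sigma_f$ is a homomorphic section of $\Pi_3\to\Pi_2$. So $\Pi_3\simeq Y\times\Pi_2$, and $Y$ is the kernel of $\Pi_3^{\ab}\to\Pi_2^{\ab}$. Thus the bracket identifies $Y$ with $(\ker\delta_3)_{\bar w}$, which is the case $m=3$.

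For $m\ge4$ we have $\Pi_m\simeq L_m(T)_{\bar w}$. Its boundary lies in a group on which the bracket is injective, namely $Y$ if $m=4$ and $\Pi_{m-1}$ otherwise. So the kernel $\Omega(w)$ of the boundary is $(\ker\delta_m)_{\bar w}$.

{\bf ii)} By {\bf i)}, every element of $\Omega(w)$ is a product of cells $ug_j^{\pm}v$, conjugated by $2$-cells so as to be based at $w$. It therefore becomes trivial in the quotient by the given spheres. In a strict groupoid, composition with lower cells identifies the automorphism group of any $(m-1)$-cell with some $\Omega(w)$. So all parallel $m$-cells are equal in the quotient.
\end{proof}

\section{Polygraphic resolutions modulo}\label{S:resolution}

In this section $\PP=(R,E,S)$ is a convergent $2$-polygraph modulo. We denote by $\B$ the category $R_1^*/E$, and by $\M$ the category presented by $\PP$. We fix a polygraphic resolution $Q$ of $\B$ with $Q_{\le1}=R_{\le1}$ and $Q_2=E$. Letters, words and classes are those of \eqref{SS:models} for $Q$.

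\subsection{Chains}

\subsubsection{Obstructions and chains}
The rules induce a well-founded strict order $\succ$ on the morphisms of $\B$, compatible with composition. A morphism is \emph{irreducible} if it is minimal. Factors of irreducible morphisms are irreducible. Identities are irreducible, since $1\succ b$ would give $1\succ b\succ b^2\succ\cdots$. By Lemma~\ref{L:CR}, the set $N$ of irreducible morphisms maps bijectively onto the morphisms of $\M$.

A word is \emph{irreducible} if its class is. An \emph{obstruction} is a reducible word of length at least $2$ whose proper factors are irreducible. A \emph{bar word} $[w_1|\cdots|w_p]$ is a composable sequence of nonempty irreducible words; for $p=0$ it is an object. Its class is that of $w_1\cdots w_p$, and its \emph{dimension} is $p+\sum_i\deg w_i$. A bar word is a \emph{chain} if
\begin{enumerate}[\bf i)]
\item $w_1$ is a single letter,
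\item for $i<p$, the word $w_iw_{i+1}$ is reducible and its proper prefixes are irreducible.
\end{enumerate}
The chains with $p=1$ are the irreducible letters. Those with $p=2$ correspond to the obstructions $m=vw$, where $v$ is the first letter, and we write $\{m\}=[v|w]$.

There are thus three kinds of chains of dimension $3$: the irreducible letters of $Q_3$, the obstructions $u\varepsilon u'$ of degree $1$, with $\varepsilon\in E$, and the chains $[x|w|w']$ of degree $0$. They correspond to the three kinds of squares in Corollary~\ref{C:critical}~{\bf i)}: syzygies of the axioms, overlaps of a rule with an axiom, and overlaps of two rules.

\begin{theorem}\label{T:resolution}
The category $\M$ has a polygraphic resolution $T$ in which $T_k$ is the set of chains of dimension $k$, for every $k\ge0$.
\end{theorem}

We first resolve a monomial version of $\Z\M$, and then lift this resolution to a polygraph.

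\subsection{The monomial resolution}

\subsubsection{The bar complex}
Choose a model $(F,d)$ of $Q$ as in Lemma~\ref{L:model}~{\bf ii)}. Let $G$ be the quotient of $F$ by the reducible words, and $\Lambda_0$ the quotient of $\Z\B$ by the reducible morphisms. Since $d$ preserves classes, $\pi:G\to\Lambda_0$ is a quasi-isomorphism.

The normalized bar complex $\BAR=\BAR(\Lambda_0,G,\Lambda_0)$ is the free $\Lambda_0$-bimodule on the bar words. With $\eta_i=i+\sum_{j\le i}\deg w_j$, its differential is
\begin{align*}
D[w_1|\cdots|w_p]={}&\pi(w_1)[w_2|\cdots|w_p]+\sum_{i<p}(-1)^{\eta_i}[\cdots|w_iw_{i+1}|\cdots]\\
&+(-1)^{\eta_p}[w_1|\cdots|w_{p-1}]\pi(w_p)-\sum_i(-1)^{\eta_{i-1}}[\cdots|dw_i|\cdots],
\end{align*}
where a term with an empty or reducible entry is zero. Filtering by $p$ shows that $\BAR(G,G,G)\to\BAR$ is a quasi-isomorphism. So $\BAR$ is a resolution of $\Lambda_0$, graded by the morphisms of $\B$.

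\subsubsection{Collapsing}
We apply Brown's scheme \cite{Br}. For a bar word $y=[w_1|\cdots|w_p]$, let $i$ be the largest integer such that $[w_1|\cdots|w_i]$ is a chain. Call $y$ \emph{collapsible} if $1\le i<p$ and $w_iw_{i+1}$ is irreducible. In that case, let $y'$ be obtained by merging $w_i$ and $w_{i+1}$.

The map $y\mapsto y'$ is a bijection onto the bar words that are neither chains nor collapsible. Its inverse splits $w_{i+1}$ after the first letter if $i=0$, and after the shortest reducible prefix of $w_iw_{i+1}$ otherwise.

Order bar words by total degree, then by total length, then lexicographically by the lengths of their entries. This order is well founded, and $Dy$ is $\pm y'$ plus a combination of smaller bar words. Indeed, the terms with $d$ lower the degree, the outer terms lower the length, merging before position $i$ gives zero, and merging after position $i$ gives a lexicographically smaller list.

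By triangularity, the chains, the collapsible words $y$ and their boundaries $Dy$ form a bimodule basis of $\BAR$. The $y$ and $Dy$ span a contractible subcomplex. The quotient $(K,D)$ is therefore a resolution of $\Lambda_0$, free on the chains.

For a word $w$ of degree $0$ on irreducible letters, define $\rho(w)\in K$ as follows. If $w$ is irreducible, $\rho(w)=0$. Otherwise $\rho(w)=u\{m\}u'$, where $w=umu'$ is the rightmost occurrence of an obstruction. We omit $\pi$ in coefficients, and identify $\br v$ with $[v]$ for an irreducible letter $v$.

\begin{lemma}\label{L:low}
In $K$, we have $D[v]=\delta\br v$ for the irreducible letters of dimension at most $3$, and
\begin{align*}
D\{m\}&=\br m &&\text{if $\deg m=0$,}\\
D\{m\}&=\pm\big(u[\varepsilon]u'+\rho(m_+)-\rho(m_-)\big) &&\text{if $m=u\varepsilon u'$ has degree $1$,}\\
D[x|w|w']&=\rho(xww')-\{xw\}w' &&\text{for a chain of degree $0$,}
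\end{align*}
where $m_-=u\,s(\varepsilon)\,u'$ and $m_+=u\,t(\varepsilon)\,u'$.
\end{lemma}
\begin{proof}
Collapsible words and their boundaries vanish in $K$. We begin with words of degree $0$, and let $x$ denote a letter. If $xw$ is irreducible, $D[x|w]=0$ gives $[xw]=x[w]+[x]w$. Hence $[w]=\br w$ for every irreducible $w$.

We claim that $[u|u']=\rho(uu')$. If $xu'$ is irreducible, then $[x|u']$ is collapsible, hence zero. Otherwise $u'=ww'$ with $xw$ an obstruction, and this is its only occurrence of an obstruction. If $w'$ is nonempty, $[x|w|w']$ is collapsible, and its boundary gives $[x|u']=\{xw\}w'$. This proves the claim when $u$ is a letter. If $xu$ is irreducible, the boundary of the collapsible word $[x|u|u']$ gives
\[
[xu|u']=x[u|u']+[x|uu'].
\]
The second term vanishes if $uu'$ is reducible, and by induction the first vanishes if $uu'$ is irreducible. In both cases the sum is $\rho(xuu')$.

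Next let $xw$ or $\varepsilon w$ be irreducible of degree $1$. In $D[x|w]$ and $D[\varepsilon|w]$, the terms containing $d$ vanish by the claim. We get $[xw]=x[w]$ and $[\varepsilon w]=[\varepsilon]w$. So $[w]=\br w$ in degree $1$ as well. For a letter $v$ of dimension $2$ or $3$, it follows that $D[v]=-[dv]=-\br{dv}=\delta\br v$. The case of dimension $1$ is immediate.

The other formulas follow by substitution. For an obstruction of degree $0$, we have $D[x|w]=x[w]+[x]w$. For an obstruction of degree $1$, we have $D[x|w]=x[w]+[x|dw]$ or $D[\varepsilon|w]=-[\varepsilon]w-[d\varepsilon|w]$. For a chain of degree $0$, we have $D[x|w|w']=x[w|w']-[x|w]w'$.
\end{proof}

\subsection{Construction of the resolution}

\subsubsection{The first two dimensions}
Let $T_0=Q_0$, and let $T_1$ be the set of irreducible letters of $Q_1$. For every morphism of $\M$, fix an irreducible word of degree $0$ representing it. We write $\hat w$ for the word chosen for the image of $w$. Let $T_2$ consist of the irreducible $\varepsilon\in E$, whose sources and targets lie in $T_1^*$, and of one \emph{rule} $\{m\}:m\Rightarrow\hat m$ for each obstruction of degree $0$.

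Every reducible word of $T_1^*$ contains an obstruction, and applying a rule strictly lowers the class. Irreducible words with the same image in $\M$ are joined by irreducible axioms. So for each $w\in T_1^*$ we can choose $\sigma_w:w\Rightarrow\hat w$ in $T_2^\top$, made of rules followed by irreducible axioms, with $\sigma_{\hat w}=1$. In particular $T_{\le2}$ presents $\M$.

Say that a $2$-cell is \emph{below} $\beta$ if it is a composite of steps through words of class $\prec\beta$. Two words of class $\prec\beta$ with the same image in $\M$ are joined by a $2$-cell below $\beta$.

\subsubsection{The third dimension}\label{SS:three}
For a reducible $w\in T_1^*$, let $r_w$ be the step applying a rule to the rightmost obstruction. To a chain of dimension $3$ and class $\beta$ we attach a $3$-cell as follows.
\begin{enumerate}[\bf i)]
\item An irreducible letter of $Q_3$ keeps its boundary, which involves only irreducible letters.
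\item An obstruction $m=u\varepsilon u'$ gives a $3$-cell between $(u\varepsilon u')\star_1r_{m_+}\star_1h$ and $r_{m_-}$, oriented according to the sign in Lemma~\ref{L:low}.
\item A chain $[x|w|w']$ gives a $3$-cell from $r_{xww'}\star_1h$ to $\{xw\}w'$.
\end{enumerate}
In the last two cases, $h$ is any $2$-cell below $\beta$ with the required endpoints.

\begin{lemma}\label{L:three}
The cellular extension $T_3$ is a homotopy basis of $T_2^\top$.
\end{lemma}
\begin{proof}
Write $\equiv$ for equality modulo $T_3$. It suffices to prove $f\star_1\sigma_{w'}\equiv\sigma_w$ for each whiskered generator $f:w\Rightarrow w'$. We use Noetherian induction on $\beta=\bar w$.

If $\beta$ is irreducible, both sides come from $E^\top$, where they are equal modulo $Q_3$. Only irreducible letters can occur in such an equality, so it holds modulo $T_3$.

Let $\beta$ be reducible. By induction, every $h:u\Rightarrow v$ below $\beta$ satisfies $h\star_1\sigma_v\equiv\sigma_u$. The occurrences of obstructions in $w$ are not nested, so they are linearly ordered. Consider two consecutive ones, and the steps $f,g$ applying the corresponding rules. If the occurrences are disjoint, the exchange relation shows that $f$ and $g$ differ by a $2$-cell below $\beta$. If they overlap, their union is the underlying word of a chain $[x|w_2|w_3]$, with $xw_2$ the first occurrence; condition {\bf ii)} for chains holds because no occurrence lies between them. The associated $3$-cell then gives the same conclusion modulo $T_3$. So $f\star_1\sigma_{t(f)}$ is the same modulo $T_3$ for all rule steps $f$ from $w$. One of these is the first step of $\sigma_w$, so the common value is $\sigma_w$.

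Now let $f=u\varepsilon u'$. As a word of degree $1$, it is reducible and has irreducible letters, so it contains an obstruction $m$. We obtain rule steps $g$ from $w$ and $g'$ from $w'$ with $f\star_1g'\star_1h\equiv g$, for some $h$ below $\beta$. This comes from the exchange relation if $m$ does not contain $\varepsilon$, and from the $3$-cell $\{m\}$ if it does. Composing with $\sigma_{t(g)}$ and using the case of rule steps gives $f\star_1\sigma_{w'}\equiv\sigma_w$.
\end{proof}

\subsubsection{Lifting cycles}\label{SS:lift}
Identify the morphisms of $\M$ with $N$. Then $L_k(T)$ and $K_k$ have the same basis over $\Z$, consisting of the $a[c]b$ with $a,b\in N$ and $c$ a chain of dimension $k$. The \emph{weight} of such an element is the morphism $a\bar cb$ of $\B$. We write $z\prec\beta$ if $z$ is a combination of basis elements of weight $\prec\beta$.

Say that $\delta_k$ \emph{lifts} $D$ if $\delta_k[c]-D[c]\prec\bar c$ for every chain $c$ of dimension $k$. An irreducible product of elements of $N$ is the same in $\Z\M$ and in $\Lambda_0$. A reducible product is zero in $\Lambda_0$, and is replaced by a smaller element in $\Z\M$. Hence, if $\delta_k$ lifts $D$, then $\delta_ky-Dy\prec\beta$ for every $y$ homogeneous of weight $\beta$. By Lemma~\ref{L:low} and the definition of $T_{\le3}$, the maps $\delta_1$, $\delta_2$, $\delta_3$ lift $D$.

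\begin{lemma}\label{L:lift}
Let $k\ge1$, and suppose that $\delta_k$ and $\delta_{k+1}$ lift $D$. Every $z\in\ker\delta_k$ is of the form $\delta_{k+1}y$, where each weight occurring in $y$ is at most some weight occurring in $z$.
\end{lemma}
\begin{proof}
Let $\beta$ be maximal among the weights of $z$, and let $z_\beta$ be the corresponding component. The component of weight $\beta$ of $\delta z$ is $Dz_\beta$, so $Dz_\beta=0$. Since $K$ is exact, $z_\beta=Dy_\beta$ with $y_\beta$ of weight $\beta$. In the cycle $z-\delta y_\beta$, the weight $\beta$ has been replaced by finitely many smaller ones. We conclude by induction on the multiset order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:resolution}]
Let $m\ge3$. Suppose that we have constructed an acyclic $(m,1)$-polygraph $T_{\le m}$ on the chains, such that $\delta_1,\dots,\delta_m$ lift $D$. For $m=3$ this is Lemma~\ref{L:three} and \eqref{SS:lift}.

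Let $c$ be a chain of dimension $m+1$ and class $\beta$, and regard $y=D[c]$ as an element of $L_m(T)$. Since $Dy=0$, the cycle $\delta_my$ satisfies $\delta_my\prec\beta$. By Lemma~\ref{L:lift}, $\delta_my=\delta_my'$ for some $y'\prec\beta$. Then $z_c=y-y'$ lies in $\ker\delta_m$, and all its weights have the same image in $\M$ as $\beta$.

Let $w\in T_1^*$ represent this image. By Lemma~\ref{L:hurewicz}~{\bf i)}, there is $g_c\in\Omega(w)$ with $\br{g_c}=z_c$. Attach $c$ as an $(m+1)$-cell from $g_c$ to $1_w$. Then $\delta_{m+1}[c]=z_c$, so $\delta_{m+1}$ lifts $D$. By Lemma~\ref{L:lift}, the $z_c$ generate $\ker\delta_m$. By Lemma~\ref{L:hurewicz}~{\bf ii)}, $T_{m+1}$ is a homotopy basis of $T_m^\top$. This completes the induction.
\end{proof}

\begin{corollary}\label{C:finite}
Suppose that $S$ is finite and that $Q_j$ is finite for $j\le k$. Then $T_j$ is finite for $j\le k$. In particular, if $Q$ is of finite type, then $\M$ has a polygraphic resolution of finite type, and so is of type $\mathrm{FP}_\infty$.
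\end{corollary}
\begin{proof}
Let $\ell$ bound the lengths of the sources of the elements of $S$. Let $m$ be an obstruction of degree at most $k$, and replace each of its letters by its $1$-source. By Lemma~\ref{L:CR}, the resulting word contains the source of an element of $S$. The smallest factor of $m$ covering this occurrence is reducible, so it is $m$. Hence $m$ has at most $\ell$ letters of degree $0$, and its length is at most $\ell+k$.

A chain of dimension at most $k$ has at most $k$ entries, and its letters have dimension at most $k$. Each entry after the first is a suffix of an obstruction of degree at most $k$. So there are finitely many such chains. The last assertion follows from \eqref{SS:RFS}.
\end{proof}

\section{Examples}\label{S:examples}

\subsection{Axioms that are not convergent}

\subsubsection{The symmetric group modulo the braid relation}
Take generators $a,b$ and the single axiom $\varepsilon:aba\Rightarrow bab$. This axiom has no finite convergent completion on these generators \cite{KN}. It has an empty homotopy basis \cite{GGM}, so we can take $Q_k=\emptyset$ for $k\ge3$. Let $R_2$ consist of $aa\Rightarrow1$ and $bb\Rightarrow1$, and let $S$ also contain the steps $abab\Rightarrow ba$ and $baba\Rightarrow ab$ of $\ER$.

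The rules decrease length, and the irreducible $1$-cells are the reduced expressions in the symmetric group on three letters. So $\PP$ is convergent, and Corollaries~\ref{C:critical} and~\ref{C:finite} apply. The resolution is generated by the chains on the nine obstructions
\[
aa,\quad bb,\quad abab,\quad baba,\quad a\varepsilon,\quad b\varepsilon,\quad\varepsilon a,\quad\varepsilon b,\quad\varepsilon\varepsilon.
\]

\subsection{Sharpness}

\subsubsection{Three cannot be replaced by two}\label{X:hexagon}
We take $n=1$; suspension gives examples for every $n$. Consider six cells $a_{ij}$, for distinct $i,j\in\{1,2,3\}$. The axioms are $a_{ij}\to a_{ji}$ for $i<j$, and $S=R_1$ consists of the rules $a_{ij}\to a_{ik}$ for $\{i,j,k\}=\{1,2,3\}$. This polygraph modulo is finite, hence quasi-terminating, and $E$ is convergent. It is $2$-Church--Rosser, because cells with first indices $i\ne j$ rewrite to $a_{ij}\sim a_{ji}$.

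The cells are the vertices of a hexagon $a_{12},a_{21},a_{23},a_{32},a_{31},a_{13}$, whose sides alternately carry axioms and rules. The horizontal sides of a square use at most two of the three sides that carry rules. So every square has winding number $0$ around the hexagon. The set of all squares is coherent, but it does not give a homotopy basis, either of $(E\sqcup S)^\top$ or of its quotient by $E$. Thus the last assertions of Theorem~\ref{T:main} fail. This also shows that \cite[Prop.~3.3.5]{DM}, which passes from double to globular coherence for arbitrary double polygraphs, needs a hypothesis.

Now add a cell $b_{ij}$ at the midpoint of each side $a_{ij}a_{ji}$, with rules $b_{ij}\to a_{ij}$ and $b_{ij}\to a_{ji}$. The properties listed in the first paragraph still hold. Let $\Delta$ be the set of all positive squares. It satisfies the conditions of Theorems~\ref{T:main} and~\ref{T:critical}. A positive square still misses one side of the hexagon, so every $\Delta$-fillable square has winding number $0$. But there is now a zigzag $h$ going once around the hexagon, and $(h,1,1,1)$ is not fillable. So $\Delta$ is not coherent.

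\subsubsection{Finitely many rules do not suffice}\label{X:infinite}
The following example is in the spirit of \cite{SOK,LP}. Take generators $a,b,x,y$ and
\[
\alpha:ax\Rightarrow a,\qquad\beta:xb\Rightarrow b,\qquad\varepsilon:xy\Rightarrow yx.
\]
Let $\chi(f)$ be the signed number of occurrences of $\alpha$ in a $2$-cell $f$. The words congruent to $ay^kb$ are the $awb$, where $w$ is a word in $x,y$ with $k$ letters $y$.

Given finitely many spheres, choose $k$ larger than the number of letters $y$ in each of them. If one of these spheres can be whiskered into the congruence class of $ay^kb$, it cannot contain both $a$ and $b$. If it has no $a$, then $\chi$ vanishes on both sides. If it has no $b$, then on both sides $\chi$ is the decrease in the number of letters $x$. So $\chi$ is invariant modulo these spheres in that class. However, $axy^kb$ rewrites to $ay^kb$ by $\alpha$, and also by $k$ applications of $\varepsilon$ followed by $\beta$. These two paths have $\chi=1$ and $\chi=0$. Hence there is no finite homotopy basis, and by \cite{SOK} the monoid is not of finite derivation type. This has two consequences.

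\begin{enumerate}[\bf i)]
\item Take $E=\{\varepsilon\}$, $R_2=\{\alpha,\beta\}$ and $S=\ER$. The rules decrease length. The normal form, unique up to $E$, deletes each $x$ whose maximal block of letters $x,y$ follows an $a$ or precedes a $b$. So $\PP$ is convergent. The axiom has no critical branching, so it has a finite resolution. Thus Corollary~\ref{C:finite} fails if only $R$ is assumed to be finite.
\item Take $E$ empty, and let $S=R_2$ consist of $\alpha$, $\beta$, $\varepsilon$ and $yx\Rightarrow xy$. This system is confluent and quasi-terminating. It has finitely many critical branchings of single steps, and $\chi$ vanishes on its rewriting cycles. So no choice of confluences for these branchings is coherent, even after all cycles are added. Thus exits cannot be replaced by single steps in Corollary~\ref{C:critical}~{\bf ii)}.
\end{enumerate}

\end{document}
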